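\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\pp}{\mathsf p}
\newcommand{\sz}[1]{\langle #1\rangle}

\title{Stable hypermaps: a two-parameter family of solvable random geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

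\begin{document}
\maketitle

\begin{abstract}
We show that random planar hypermaps with nonnegative face weights have a two-parameter family of universality classes, indexed by $(\alpha,\beta)\in(1,2)^2$, in which both colors have large faces. Their string susceptibility exponent is that of the $(p,q)$ critical point of the two-matrix model, taken at the non-integer values $(p,q)=(\alpha,\beta)$.

Directed distances can be analyzed exactly in these classes. The two-point function decays as $n^{-2}$, with universal amplitude $(\alpha^2-1)(\beta^2-1)/24$. The height of a large slice has an elementary limit law. A hypermap with $N$ vertices has directed radius $N^{1/(\alpha+\beta-1)+o(1)}$, and the orientation remains visible at this scale.

These classes arise without further tuning in face percolation on Boltzmann maps in the dense phase, at every density, with exponents that vary continuously with the density. The critical Ising model gives the class $(5/3,5/4)$.
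\end{abstract}

\section{Introduction}

\subsection{Context, motivations, and contributions}

The large-scale geometry of planar maps weighted by their face degrees is well understood. Generic critical weights lead to the Brownian sphere \cite{LG,Mie}. Le Gall and Miermont \cite{LGM} found that heavy-tailed weights lead to a one-parameter family of other geometries, whose scaling limits were constructed by Curien, Miermont and Riera \cite{CMR}. These maps with large faces describe the clusters of critical loop and Potts models \cite{BBGa,BBGc}.

Hypermaps, that is properly face-bicolored maps, are expected to be richer. They are counted by the two-matrix model, which has a critical point for each pair $(p,q)$ of coprime integers, with string susceptibility exponent $-2/(p+q-1)$ \cite{DKK}. Ordinary maps only give $p=2$. Albenque and Bouttier \cite{AB} decomposed hypermaps into \emph{slices} by cutting along directed geodesics. One of their motivations was to approach geometries unlike that of generic maps, notably that of the Ising model.

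The enumerative side of this program has since been developed further \cite{BEL}. The metric side faces an obstacle. The higher critical points are reached with signed weights or by analytic continuation, so the recursion for slices does not describe a random object there. The available results concern bounded degrees: exact formulas for distances \cite{BDG,BEGO}, and Carrance's theorem that Eulerian triangulations converge to the Brownian sphere \cite{Car}. To our knowledge, it was not known whether nonnegative weights on hypermaps can produce any geometry that ordinary maps do not.

We show that they produce a two-parameter family of such geometries, and we compute their distance statistics. The mechanism is specific to directed distances. In an ordinary map, the distance to a given vertex changes by at most one along an edge, so it evolves diffusively around a large face. In a hypermap it can jump upwards. Large black faces create long jumps along white faces, and large white faces do the same along black ones. This feedback sustains stable fluctuations of index $\alpha$ on one color and $\beta$ on the other.

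Let us mention the closest earlier work. Non-integer critical points of the one-matrix model were studied by Ambj\o rn, Budd and Makeenko \cite{ABM}, and the two-point function of maps with large faces is computed in \cite{CMR}. These correspond to the side $\alpha=2$ of our square. Percolation on such maps was studied by Curien and Richier \cite{CR}. Our relation \eqref{eq:beta} between density and exponent has the same form as the one found for CLE percolations by Miller, Sheffield and Werner \cite{MSW}. The exponent computation in Section~\ref{sec:vol} is modelled on the cascades of Chen, Curien and Maillard \cite{CCM}. Exact exponents for directed distances in other models were obtained by different methods in \cite{BGW}. Finally, the preprint \cite{OAI} treats the scaling limit of undirected distances in whole Fortuin--Kasteleyn (FK) maps, where the exponent is not explicit in the Ising case. We do not use it.

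\subsection{Hypermaps and slices: basic notions}

A \emph{hypermap} is a planar map whose faces are properly colored in black and white. Each edge is oriented with its white face on the right, and $\vec d(v,v')$ is the minimal length of a directed path from $v$ to $v'$. We give a weight $t>0$ to each vertex, and a weight $t^\circ_d\ge0$ or $t^\bullet_d\ge0$ to each white or black inner face of degree $d$. A \emph{Boltzmann} law on a family of hypermaps is the law proportional to the product of these weights. A pointed vertex carries no weight.

An \emph{elementary slice}, or slice for short, is a hypermap bounded by a directed \emph{base} edge and by two directed geodesics leading from its ends to an \emph{apex} \cite[Section~2.1]{AB}. Vertices are labeled by their directed distance to the apex, up to a common shift. The \emph{increment} $k\ge-1$ is the label of the head of the base minus that of its tail. The \emph{height} is the distance from the tail to the apex. A slice has \emph{type} $\cA_k$ or $\cB_k$ according to the side of the base on which it lies. We write $\sa_k$ and $\sfb_k$ for the total weights of these types, and set
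\[
x(z)=\sum_{k\ge-1}\sa_kz^{-k},\qquad y(z)=\sum_{k\ge-1}\sfb_kz^k .
\]
We use the following results of \cite{AB}.
\begin{enumerate}[(S1)]
\item (Section~2.2.) The only slice of type $\cB_{-1}$ is the \emph{trivial} slice, of weight $1$. There is an \emph{empty} slice of type $\cA_{-1}$ and weight $t$. Both consist of one edge. Any other slice of type $\cB_k$ (resp.\ $\cA_k$) consists of a white (resp.\ black) face incident to the base, with a slice of type $\cA$ (resp.\ $\cB$) based on each other edge of this face. The increments of these slices sum to $-k$. This decomposition is bijective and preserves weights and labels.
\item (Section~3.1.) Pointed rooted hypermaps are in weight-preserving bijection with pairs of slices of types $\cA_k$ and $\cB_k$, other than the pair (empty, trivial). The bases are glued to form the root edge, and labels become distances to the pointed vertex, up to a shift.
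\item (Section~3.2.) In the same way, pointed hypermaps with a white (resp.\ black) boundary of length $p$ correspond to sequences of $p$ slices of type $\cA$ (resp.\ $\cB$) with total increment $0$.
\item (Sections~4.2 and~5.2.) The weight $F_p^\circ$ of hypermaps with a white boundary of length $p$, and the series $W^\circ(x)=\sum_{p\ge0}F_p^\circ x^{-p-1}$, satisfy
\[
F^\circ_p=\frac{-1}{p+1}\sum_{k\ge-1}k\,\sfb_k\,[z^{-k}]x(z)^{p+1},\qquad
W^\circ(x(z))=\frac1z-\sum_{d,k\ge1}t^\circ_d\,z^{-k}\,[z^{-k}]x(z)^{d-1}.
\]
For a black boundary, the first formula holds with $\sa_k[z^k]y(z)^{p+1}$ in place of $\sfb_k[z^{-k}]x(z)^{p+1}$.
\end{enumerate}

\begin{definition}\label{def:stable}
Let $\alpha,\beta\in(1,2)$. The weights are \emph{$(\alpha,\beta)$-stable} if all $\sa_k,\sfb_k$ are positive, and there is $\zeta>0$ with $x(\zeta),y(\zeta)<\infty$ such that the following holds. Let $\xi,\eta$ be independent variables with laws
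\[
a_k=\frac{\sa_k\zeta^{-k}}{x(\zeta)},\qquad b_k=\frac{\sfb_k\zeta^k}{y(\zeta)}\qquad(k\ge-1).
\]
Then $\EE\xi=\EE\eta=0$, and the tails $\PP(\xi\ge n)$ and $\PP(\eta\ge n)$ are regularly varying with indices $-\alpha$ and $-\beta$.
\end{definition}

\subsection{Main results: an overview}

Throughout the paper, we write
\[
\rho=\frac\beta\alpha,\qquad D=\alpha+\beta-1,\qquad \Lambda=\frac{(\alpha^2-1)(\beta^2-1)}{24},
\]
and for real $i,j>0$,
\begin{equation}\label{eq:f}
f_\cA(i,j)=\left(\frac{\beta(j-i)(ij)^{\frac{\beta-1}2}}{j^\beta-i^\beta}\right)^{1+\alpha},\qquad
f_\cB(i,j)=\left(\frac{\alpha(j-i)(ij)^{\frac{\alpha-1}2}}{j^\alpha-i^\alpha}\right)^{1+\beta}.
\end{equation}
In a pointed rooted hypermap with pointed vertex $v^*$, let $\Delta$ be the directed distance from the origin of the root edge to $v^*$.

\begin{theorem}[Distances]\label{thm:dist}
For any $(\alpha,\beta)$-stable weights, the following statements hold.
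\begin{enumerate}[(i)]
\item A Boltzmann slice of type $\cA_{-1}$ has height at least $n$ with probability $(\Lambda+o(1))n^{-2}$. The total weight of pointed rooted hypermaps with $\Delta\ge n$ is equivalent to
\[
x(\zeta)\,y(\zeta)\,\EE[\max(\xi,\eta)]\;\frac{(\alpha^2-1)(\beta^2-1)}{24\,n^2}.
\]
\item For $s>0$, the probability that a Boltzmann slice of type $\cA_k$ has height at most $sk$ tends to $f_\cA(s,s+1)$ as $k\to\infty$. The same holds with $\cB$ in place of $\cA$.
\item Let $v_0,\dots,v_p=v_0$ be the successive boundary vertices of a pointed Boltzmann hypermap with a white boundary of length $p$. For a sequence $\ell_p=p^{1/\alpha+o(1)}$, the process $(\vec d(v_{\lfloor p\tau\rfloor},v^*)/\ell_p)_{0\le\tau\le1}$ converges in law, for the Skorokhod topology, to $R+X$. Here $X$ is the bridge of an $\alpha$-stable process without negative jumps, and
\[
\PP(R\le s\mid X)=\one_{\{s+\inf X>0\}}\prod_{\tau\le1}f_\cA(s+X_{\tau-},s+X_\tau).
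\]
\end{enumerate}
\end{theorem}

By the triangle inequality, each jump in (iii) is an edge whose head is at macroscopic directed distance from its tail. The geometry is therefore irreversible at large scales.

Let $V$ be the number of vertices, and let $\mathrm{rad}=\max_v\vec d(v,v^*)$ be the directed radius.

\begin{theorem}[Volume]\label{thm:vol}
For $(\alpha,\beta)$-stable weights, a pointed rooted Boltzmann hypermap satisfies
\[
\PP(V>N)=N^{-\frac{2}{\alpha+\beta-1}+o(1)}.
\]
Conditionally on $V>N$, we have $\log\mathrm{rad}/\log N\to1/D$ in probability. Conditionally on $\Delta\ge n$, we have $\log V/\log n\to D$ in probability.
\end{theorem}

The tail exponent is the string susceptibility of the $(p,q)$ model at $(p,q)=(\alpha,\beta)$. Our next result shows that all these classes are nonempty.

\begin{theorem}[Existence]\label{thm:exist}
For every $(\alpha,\beta)\in(1,2)^2$, there are explicit positive $(\alpha,\beta)$-stable weights.
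\end{theorem}

They also arise naturally. Consider ordinary planar maps with weight $q_d\ge0$ per inner face of degree $d$, and let $F_p$ be the weight of those with a boundary of length $p$. The sequence $(q_d)$ is \emph{dense} with exponent $\rho\in(\frac12,1)$ if, for some positive $\gamma,C,C'$,
\[
q_d\sim C\gamma^{-d}d^{-1-\rho},\qquad F_p\sim C'\gamma^pp^{-1-\rho}.
\]
This is the dense phase of \cite{LGM,BBGa}. Color the root face white. Color each other face independently, white with probability $\pp$ and black otherwise. The \emph{white cluster} is the connected component of the root in the set of edges incident to a white face. Orient its white--black edges with white on the right, and allow its white--white edges to be used in both directions. Replacing each white--white edge by a black face of degree $2$ turns the cluster into a hypermap with the same directed distances.

\begin{theorem}[Percolation]\label{thm:perco}
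For dense weights and every $\pp\in(0,1)$, the white cluster is a Boltzmann hypermap with $(\alpha,\beta)$-stable weights. Here $\alpha=\beta/\rho$, and $\beta\in(1,2\rho)$ is determined by
\begin{equation}\label{eq:beta}
\frac{\pp}{1-\pp}=\frac{\sin\pi(\beta-1)}{\sin\pi(2\rho-\beta)}.
\end{equation}
\end{theorem}

\begin{remark}[Connection with the Ising model]
An FK cluster of the critical Ising model on random maps is a dense Boltzmann map with $\rho=3/4$ \cite{BBGc,BBD}. Each of its faces is bordered by one dual cluster. For the Ising model on the faces of the whole map, these dual clusters carry independent fair spins. This is the case $\pp=1/2$, and the one-way edges are exactly the edges of the white cluster lying on spin interfaces. We find $(\alpha,\beta)=(5/3,5/4)$ and $D=23/12$. Directed distances scale as the perimeter to the power $3/5$, against $1/2$ for undirected distances in the FK cluster.
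\end{remark}

\begin{remark}[Connection with ordinary maps]
Setting formally $\alpha=2$ and $\beta=2\mathfrak a-1$ gives $D=2\mathfrak a$ and $\Lambda=\mathfrak a(\mathfrak a-1)/2$. These are the dimension and the two-point constant of $\mathfrak a$-stable maps \cite{LGM,CMR}. At $(2,3)$ we get $D=4$ and $\Lambda=1$, as for uniform triangulations.
\end{remark}

\subsection{Outline}

Section~\ref{sec:slices} views a slice as a branching process and studies one generation. Section~\ref{sec:constr} proves Theorems~\ref{thm:exist} and~\ref{thm:perco}. Section~\ref{sec:dist} proves Theorem~\ref{thm:dist} by comparison with the exact solution of a continuum equation. Section~\ref{sec:vol} proves Theorem~\ref{thm:vol}, and Section~\ref{sec:conc} lists open questions. The continuum equation is solved in Appendix~\ref{app}.

The letters $c,C$ denote positive constants that may change from line to line. We use Karamata's theorems and Potter's bounds \cite{BGT} freely.

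\section{Random slices}\label{sec:slices}

In this section we describe the tree of a Boltzmann slice, estimate the contribution of one face, and exhibit an exact harmonic function.

\subsection{The tree of a slice}

Let $P^\circ_m$ and $P^\bullet_m$ be the laws of sums of $m$ independent copies of $\xi$ and of $\eta$. Put
\[
\omega^\circ_m=\frac{t^\circ_{m+1}x(\zeta)^m}{y(\zeta)},\qquad
\omega^\bullet_m=\frac{t^\bullet_{m+1}y(\zeta)^m}{x(\zeta)},\qquad e_0=\frac{t\zeta}{x(\zeta)}.
\]
Then (S1) gives
\begin{equation}\label{eq:sys}
b_k=\sum_{m\ge0}\omega^\circ_mP^\circ_m(-k)\quad(k\ge0),\qquad
a_k=e_0\one_{k=-1}+\sum_{m\ge0}\omega^\bullet_mP^\bullet_m(-k)\quad(k\ge-1).
\end{equation}
A Boltzmann slice of type $\theta$ is thus a multitype Galton--Watson tree, with law $\PP_\theta$. A node of type $\cB_k$, $k\ge0$, has children of types $\cA_{\xi_1},\dots,\cA_{\xi_m}$ with probability
\[
b_k^{-1}\,\omega^\circ_m\,a_{\xi_1}\cdots a_{\xi_m}\one_{\{S_m=-k\}},\qquad S_l=\xi_1+\dots+\xi_l .
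\]
If its base has labels $(i,j)$ from tail to head, its $l$-th child has labels $(j+S_{l-1},j+S_l)$. Nodes of type $\cA_k$ behave symmetrically, except that type $\cA_{-1}$ may be empty.

The rest of this section only uses \eqref{eq:sys} and the assumptions on $\xi,\eta$. Unless stated otherwise, $\theta$ is a type other than $\cB_{-1}$, and $k$ is its increment. \emph{We write definitions and proofs for $\theta=\cB_k$ and drop the superscript $\circ$. For $\cA_k$, exchange $(\alpha,\xi,a)$ and $(\beta,\eta,b)$.}

\subsection{Estimates for one face}

Set $\sz k=k+2$ and
\[
L=2+\max_{l\le m}|S_l|,\qquad Q_s=\sum_{l=1}^m\sz{\xi_l}^s,\qquad
\pi_\theta(y)=\frac{\PP(\eta\ge y)}{y\,b_k}\quad(y\ge1),
\]
with $L=Q_s=0$ for the empty and trivial slices. Up to the factor $1/b_k$, the function $\pi_\theta$ does not depend on $k$. It is regularly varying with index $-1-\beta\in(-3,-2)$.

Let $m_y=1/\PP(\xi\ge y)$, and let $\ell_m\ge1$ be an asymptotic inverse of $y\mapsto m_y$. The process $S_{\lfloor\tau m_y\rfloor}/y$ converges to an $\alpha$-stable process $X$ without negative jumps, with densities $p_\tau$. The local limit theorem holds, and bridges converge to stable bridges \cite{IL,Lig}. Fourier inversion gives
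\begin{equation}\label{eq:llt}
P_m(j)\le C/\ell_m,\qquad |P_m(j)-P_m(0)|\le C|j|/\ell_m^2 .
\end{equation}
The unconditioned walk also satisfies
\begin{equation}\label{eq:walk}
\PP\Big(\max_{l\le l'\le m}(S_l-S_{l'})\ge y\Big)\le Ce^{-cy/\ell_m},\qquad
\PP\Big(\max_{l\le m}|S_l|\le4y\Big)\le Ce^{-cm/m_y}.
\end{equation}
For the first bound, recall that the walk goes down by unit steps. A descent splits into successive descents of height about $C\ell_m$, each having conditional probability at most $1/2$. For the second, split time into blocks of length about $m_y$.

\begin{lemma}\label{lem:omega}
We have $\sum_{m\ge m_y}\omega_m\le C\,\PP(\eta\ge y)$. As $y\to\infty$, the measures $\nu_y=\PP(\eta\ge y)^{-1}\sum_m\omega_m\delta_{m/m_y}$ converge vaguely on $(0,\infty)$ to $c_0\tau^{-1-\rho}d\tau$, for some $c_0>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sys}, $\PP(\eta\ge y)=\sum_m\omega_m\PP(S_m\le-y)$. The last probability is at least $c$ when $m\ge m_y$ and $y$ is large. This gives the first claim and the relative compactness of $(\nu_y)$.

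By the first claim and \eqref{eq:walk}, very small and very large values of $m/m_y$ contribute negligibly to the sum. Any limit point $\nu$ therefore satisfies $\nu([\tau,\infty))\le C\tau^{-\rho}$ and
\[
\int\PP(X_\tau\le-\kappa)\,\nu(d\tau)=\kappa^{-\beta}\qquad(\kappa>0).
\]
In other words, the multiplicative convolution of the translation-bounded measure $\tau^\rho\nu(d\tau)$ with the kernel $\tau\mapsto\tau^{\rho}\PP(X_{1/\tau}\le-1)$ is constant. The Fourier transform of this kernel has no zero, because $\EE[(X_1^-)^s]=C^s\,\Gamma(1+s)/(\alpha\Gamma(1+s/\alpha))$ for $\Re s>0$ \cite{Zol}. By Wiener's Tauberian theorem, $\tau^\rho\nu(d\tau)$ is a multiple of $d\tau/\tau$. The displayed equation fixes the multiple.
\end{proof}

For $\kappa\ge0$, let $\PP^\tau_{0\to-\kappa}$ be the law of the bridge of $X$ of duration $\tau$, and define
\[
\NN_\kappa=c_0\int_0^\infty d\tau\,\tau^{-1-\rho}\,p_\tau(-\kappa)\,\PP^\tau_{0\to-\kappa}.
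\]
By scaling, its total mass is proportional to $\kappa^{-1-\beta}$.

\begin{lemma}[One face]\label{lem:face}
\leavevmode
\begin{enumerate}[(a)]
\item For $s>\alpha$ and $r\in\{0,1,2\}$, uniformly in $k$ and $y\ge1$,
\[
\EE_\theta[Q_s^r;\,y\le L<2y]\le C\,y^{sr}\pi_\theta(y).
\]
\item Let $n\to\infty$ with $k/n\to\kappa\in[0,\infty)$, and let $\varepsilon>0$. Under $\pi_\theta(n)^{-1}\PP_\theta$ restricted to $\{L\ge\varepsilon n\}$, the path $S_{\lfloor\tau m_n\rfloor}/n$ converges weakly to $\NN_\kappa$ restricted to $\{\sup|X|\ge\varepsilon\}$. For $s>\alpha$, $Q_s/n^s$ converges jointly to the sum of the $s$-th powers of the jumps.
\item We have $b_k\sim\beta\,\PP(\eta\ge k)/k$. For $y\ge\sz k/2$, we have $\PP_\theta(\max_l\xi_l\ge y)\ge c\,\pi_\theta(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$ and cut the unconditioned walk into three blocks of nearly equal lengths. On the event $\{S_m=-k,\ y\le L<2y\}$, all steps are at most $4y$, and each block stays within $4y$ of its starting point. Since $-k\le1$, some block also contains a descent of height $(y-3)/3$.

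Bound $Q_s^r$ by a constant times the sum of the $r$-th powers of the three block contributions. Once we have chosen the block for this sum and the block with the descent, a third block remains. Given the other two, it achieves $S_m=-k$ with probability at most $C/\ell_m$. The variables $\sz{\xi_l}^s\one_{\xi_l\le4y}$ are bounded by $Cy^s$ and have mean at most $Cy^s/m_y$. H\"older's inequality and \eqref{eq:walk} now give
\begin{equation}\label{eq:fixedm}
\EE[Q_s^r;\,S_m=-k,\ y\le L<2y]\le\frac{Cy^{sr}}{\ell_m}\Big(1+\frac m{m_y}\Big)^re^{-cy/\ell_m-cm/m_y}.
\end{equation}
Multiply by $\omega_m/b_k$, and sum over dyadic ranges of $\ell_m$ using Lemma~\ref{lem:omega}. This proves (a).

The same bound shows that in (b) we may restrict $m/m_n$ to a compact subset of $(0,\infty)$. There we apply Lemma~\ref{lem:omega}, the local limit theorem and the convergence of bridges. For $\alpha<s'<s$, steps smaller than $\delta n$ contribute at most $(\delta n+2)^{s-s'}Q_{s'}$ to $Q_s$. By (a), they are negligible as $\delta\to0$.

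Taking total masses in (b) with $n=k$ shows that $kb_k/\PP(\eta\ge k)$ has a positive limit. Summing over $k$ identifies it as $\beta$. The last claim follows from (b) by compactness, since every $\NN_\kappa$ charges paths with a jump larger than $1$. For bounded $y$ it follows from the positivity of the $a_j$.
\end{proof}

\subsection{A harmonic function}

Define
\[
h(\cA_k)=\frac1{a_k}\sum_{j>k}ja_j,\qquad h(\cB_k)=\frac1{b_k}\sum_{j\ge k}jb_j .
\]
Since $\xi,\eta$ are centered, $h(\cA_{-1})=1$ and $h(\cB_{-1})=0$. All other values are positive. By Lemma~\ref{lem:face}(c),
\begin{equation}\label{eq:hasym}
h(\cA_k)\sim\frac{k^2}{\alpha-1},\qquad h(\cB_k)\sim\frac{k^2}{\beta-1}.
\end{equation}
Let $H$ be the sum of $h$ over the children of the root, so that $H\le CQ_2$.

\begin{lemma}\label{lem:harm}
For every type $\theta$, we have $\EE_\theta[H]=h(\theta)$.
\end{lemma}

\begin{proof}
Put $G^\circ(r)=\sum_{m\ge1}m\,\omega^\circ_mP^\circ_{m-1}(-r)$. By exchangeability of the steps, for $k\ge0$,
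\[
kb_k=-\sum_jja_jG^\circ(k+j),\qquad
T_k:=b_k\EE_{\cB_k}[H]=\sum_jG^\circ(k+j)\sum_{i>j}ia_i .
\]
By Lemma~\ref{lem:face}(a), $T_k$ is finite and tends to $0$. Subtracting gives $T_k-T_{k+1}=kb_k$, so $T_k=b_kh(\cB_k)$.

In the same way, $T'_k:=a_k\EE_{\cA_k}[H]=\sum_jG^\bullet(k+j)\sum_{i\ge j}ib_i$ satisfies $T'_{k-1}-T'_k=ka_k$ for $k\ge0$. Hence $T'_k=a_kh(\cA_k)$ for $k\ge-1$.
\end{proof}

\section{Constructing stable weights}\label{sec:constr}

We first build weights from prescribed increment laws, and then treat percolation. We write $\hat a(s)=\sum_ka_ks^k$ and $\hat b(s)=\sum_kb_ks^k$.

\subsection{An explicit family}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For small $\varepsilon>0$, define laws $a$ and $b$ by
\[
\hat a(s)=1+\varepsilon s^{-1}(1-s)^\alpha,\qquad \hat b(s)=1+\varepsilon s^{-1}(1-s)^\beta .
\]
They are positive, centered, and have the required tails. For $k\ge1$, we have $b_k=\int_0^1s^{k-1}\nu(ds)$, where $\nu(ds)=\frac\varepsilon\pi|\sin\pi\beta|\,s^{1-\beta}(1-s)^\beta ds$. Set
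\[
\omega^\circ_m=\int_0^1\frac{|\hat a'(s)|}{\hat a(s)^{m+1}}\,\nu(ds)\qquad(m\ge1).
\]
The cycle lemma \cite[Appendix~A]{AB} gives $\sum_{m\ge0}P^\circ_m(-k)\hat a(s)^{-m-1}=s^{k-1}/|\hat a'(s)|$ for $k\ge0$ and $0<s<1$. The first equation of \eqref{eq:sys} therefore holds for $k\ge1$. The equation for $k=0$ defines $\omega^\circ_0$, and
\[
b_0-\omega^\circ_0=\int_0^1\Big(\frac1s+\frac{\hat a'(s)}{\hat a(s)}\Big)\nu(ds)
\le\int_0^1\frac{\nu(ds)}{s+\varepsilon(1-s)^\alpha}\le C\varepsilon^{2-\beta}.
\]
As $b_0=1-\varepsilon\beta$, we have $\omega_0^\circ>0$ for small $\varepsilon$.

Define $\omega^\bullet$ symmetrically, and define $e_0$ by the equation for $a_{-1}$. By exchangeability, $\sum_kkb_kP^\bullet_m(-k)=0$ for each $m$. Summing against $\omega^\bullet_m$ gives
\[
e_0b_{-1}=a_{-1}b_{-1}-\sum_{k\ge1}ka_kb_k .
\]
This is positive, because $\sum_{k\ge1}ka_k=a_{-1}$ and $b_k<b_{-1}$ for $k\ge1$.

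Now take $t=e_0b_{-1}$, $t^\circ_d=\omega^\circ_{d-1}$, $t^\bullet_d=\omega^\bullet_{d-1}$ and $\zeta=1/b_{-1}$. Summing over finite trees, (S1) shows that $\sa_k\zeta^{-k}$ and $\sfb_k\zeta^k$ are equal to $a_k$ and $b_k$ times the corresponding extinction probabilities. It remains to show that extinction is certain.

By Lemma~\ref{lem:harm}, the sum of $h$ over a generation is a nonnegative martingale, so it is almost surely bounded. By \eqref{eq:hasym}, the population of nontrivial nodes then visits only finitely many states. Since $e_0$ and all the $\omega_m$ are positive, each state leads to extinction with positive probability. Hence the tree is almost surely finite.
\end{proof}

\subsection{Percolation via Wiener--Hopf factorization}

Fix dense weights, and put $U(x)=\sum_dq_dx^{d-1}$ and $W(x)=\sum_pF_px^{-p-1}$. Ordinary maps are the hypermaps whose black faces all have degree $2$ and weight $1$. For them $x(z)=Rz+S+z^{-1}$, where $R,S$ are finite and $S+2\sqrt R=\gamma$. Indeed, $F_p$ counts nonnegative Motzkin paths whose step weights increase to $R$ and $S$ with the height \cite{BG}. In particular, pointed maps with a boundary of length $p$ have weight at most $\gamma^p$.

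\begin{lemma}\label{lem:edge}
The function $W$ extends analytically to the upper half-plane. For some $c_1>0$, as $x\to\gamma$ with $|x|\le\gamma$ and $\Im x>0$,
\[
W(\gamma)-W(x)\sim c_1e^{i\pi\rho}(\gamma-x)^\rho,\qquad
U(\gamma)-U(x)\sim-2c_1\cos(\pi\rho)\,(\gamma-x)^\rho .
\]
\end{lemma}

\begin{proof}
Put $x_0(z)=S+\sqrt R\,(z+1/z)$ and $g_k=[z^{\pm k}]U(x_0(z))$. The Gaussian local limit theorem gives $g_k\sim ck^{-1-2\rho}$. By (S4),
\[
W(x_0(z))=\sqrt R/z-\sum_{k\ge1}g_kz^{-k},
\]
which provides the continuation. Comparing with the binomial series, we get, uniformly as $z\to1$ with $|z|\ge1$,
\[
W(\gamma)-W(x_0(z))=c_2(1-1/z)+(c_3+o(1))(1-1/z)^{2\rho},\qquad c_3>0 .
\]
We have $x_0(z)-\gamma\sim\sqrt R\,(1-1/z)^2$. The asymptotics of $F_p$ imply that $W(\gamma)-W(x)$ is of order $(x-\gamma)^\rho$ for real $x\downarrow\gamma$. Hence $c_2=0$, and the first expansion follows.

Comparison with the binomial series also gives $U(\gamma)-U(x)\sim c(\gamma-x)^\rho$ in the closed disk. The constant is fixed by noting that $U(x_0)+2\Re W(x_0)$ is an affine function of $x_0$ on $|z|=1$.
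\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perco}]
A face of the white cluster is either a white face or a hole. A hole of degree $d$ is filled by an arbitrary colored map of the $d$-gon in which all faces touching the boundary are black. Let $t_d^\bullet$ be the total weight of these fillings, plus $1$ if $d=2$. Then the cluster is a Boltzmann hypermap with weights $t=1$, $t_d^\circ=\pp q_d$ and $t_d^\bullet$. Moreover $F_p^\circ=F_p$. All $\sa_k,\sfb_k$ are positive, since the face weights of both colors are positive for all large $d$.

\emph{An equation on the circle.} By (S3), $F_p\le[z^0]x(z)^p\le\gamma^p$. By Cram\'er's theorem, the growth rate of the middle term is $\min_{z>0}x(z)$. So this minimum equals $\gamma$. Let $\zeta$ be the minimizer. Since $U(\gamma)<\infty$, (S1) gives $y(\zeta)<\infty$. The laws $a,b$ are thus well defined, and $\EE\xi\le0$ by minimality.

As $\sum_{k\ge1}ka_k\le a_{-1}$ and $|\sin k\phi|<k\sin\phi$ for $k\ge2$ and $0<\phi<\pi$, we have $\Im x(z)>0$ whenever $|z|\ge\zeta$ and $\Im z>0$. The second identity of (S4) therefore extends to this region. Combined with (S1), it gives
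\[
y(z)=W(x(z))+\pp\,U(x(z))\qquad(|z|=\zeta,\ \Im z>0).
\]
By \eqref{eq:beta}, the number $e^{i\pi\rho}-2\pp\cos\pi\rho=(1-\pp)e^{i\pi\rho}+\pp e^{i\pi(1-\rho)}$ has argument $\pi\vartheta$, where $\vartheta=1+\rho-\beta>0$. Lemma~\ref{lem:edge} then gives
\begin{equation}\label{eq:circle}
1-\hat b(z)\sim c\,e^{i\pi\vartheta}\big(1-\hat a(1/z)\big)^\rho
\end{equation}
as $z\to1$ along the upper half of the unit circle. Both $1-\hat a$ and $1-\hat b$ have positive real part on the circle, except at $1$. With principal logarithms, \eqref{eq:circle} and its conjugate show that
\[
\Phi(z)=\log(1-\hat b(z))-\rho\log(1-\hat a(1/z))-\vartheta\log(1-1/z)+\vartheta\log(1-z)
\]
extends to a continuous function on the whole unit circle.

\emph{Factorization.} The Wiener--Hopf factorization \cite[Appendix~A]{AB} reads
\[
1-\hat a(s)=(1-1/s)A(s),\qquad 1-\hat b(s)=(1-s_0/s)B(s).
\]
Here $s_0\in(0,1]$ is the probability that the $\eta$-walk hits $-1$; the $\xi$-walk does so almost surely. The series $1-A$ and $1-B$ are generating functions of subprobability laws. So $A,B$ have positive real part in the open disk, and their logarithms belong to the Hardy space $H^2$. Now
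\begin{multline*}
\Phi(z)=\big[\log B(z)-(\beta-1)\log(1-z)\big]\\
+\big[\log(1-s_0/z)-\vartheta\log(1-1/z)-\rho\log A(1/z)\big].
\end{multline*}
Up to constants, the two brackets are the Cauchy integrals of $\Phi$ inside and outside the circle.

Fix $\lambda>0$. The difference of the Cauchy kernels at the points $1-\varepsilon$ and $1-\lambda\varepsilon$ has zero mean and bounded $L^1$ norm, and it concentrates at $z=1$ as $\varepsilon\to0$. Its integral against the continuous function $\Phi$ thus tends to $0$. It follows that
\[
\frac{B(s)}{(1-s)^{\beta-1}}\qquad\text{and}\qquad\frac{A(s)^\rho(1-s)^{\vartheta}}{1-s_0s}
\]
are slowly varying as $s\uparrow1$. Since $A$ is bounded and $\vartheta>0$, we must have $s_0=1$. Then $A$ and $B$ are regularly varying in $1-s$, with indices $(1-\vartheta)/\rho=\alpha-1$ and $\beta-1$.

Finally, $A(s)=-\EE\xi+\sum_{k\ge1}\PP(\xi\ge k)(1-s^k)$, and likewise for $B$. Hence $\EE\xi=\EE\eta=0$. Karamata's Tauberian theorem and the monotone density theorem give the required tails.
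\end{proof}

\section{Directed distances via comparison}\label{sec:dist}

From now on the weights are $(\alpha,\beta)$-stable. We prove a uniform estimate on the height of a slice, which contains Theorem~\ref{thm:dist}.

\subsection{A uniform estimate and its consequences}

A \emph{labeled type} is a pair $(\theta,i)$, where $i$ is the label of the tail of the base. We write $j=i+k$ and $n=\max(i,j)$, and let $\Omega=\{\min(i,j)\ge1\}$. The apex has the smallest label in the tree, so
\[
u(\theta,i):=\PP_\theta(\text{height}\ge i)
\]
is the probability that the tree started from $(\theta,i)$ has a node outside $\Omega$. Define
\[
w_\cA(i,j)=(\alpha-1)\frac{1-f_\cA(i,j)}{(j-i)^2},\qquad
w_\cB(i,j)=(\beta-1)\frac{1-f_\cB(i,j)}{(j-i)^2}.
\]
With $j/i=e^{2s}$, we have $f_\cA=(\beta\sinh s/\sinh\beta s)^{1+\alpha}$. So $w_\cA$ and $w_\cB$ are smooth and homogeneous of degree $-2$. They extend continuously to $i=0$ and are comparable to $n^{-2}$. Crucially, they agree on the diagonal:
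\begin{equation}\label{eq:diag}
w_\cA(i,i)=w_\cB(i,i)=\Lambda/i^2 .
\end{equation}
On $\Omega$, set $v(\theta,i)=h(\theta)w(i,j)$, where $w$ is $w_\cA$ or $w_\cB$ according to the letter of $\theta$.

\begin{proposition}\label{prop:unif}
As $n\to\infty$, we have $u(\theta,i)/v(\theta,i)\to1$, uniformly over $(\theta,i)\in\Omega$ with $\theta\ne\cB_{-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The first claim of (i) follows from \eqref{eq:diag}, and (ii) follows from \eqref{eq:hasym}. By (S2), $\Delta$ is the larger of the heights of two slices. For $n\ge2$, the weight of $\{\Delta\ge n\}$ is therefore
\[
x(\zeta)y(\zeta)\sum_ka_kb_k\big[1-(1-u(\cA_k,n))(1-u(\cB_k,n))\big].
\]
We have $u(\theta,n)\le Ch(\theta)/n^2$, and
\begin{equation}\label{eq:sumh}
\sum_ka_kb_k\big(h(\cA_k)+h(\cB_k)\big)=\EE[\xi;\xi>\eta]+\EE[\eta;\eta\ge\xi]=\EE[\max(\xi,\eta)].
\end{equation}
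Dominated convergence completes the proof of (i).

For (iii), by (S3) the boundary labels form a bridge $S$ of the $\xi$-walk, carrying independent slices. Hence
\[
\PP\big(\vec d(v_0,v^*)<i\mid S\big)=\prod_{l=1}^p\big(1-u(\cA_{\xi_l},i+S_{l-1})\big).
\]
Take $i\sim s\ell_p$. The factors with $\xi_l\ge\delta\ell_p$ converge by Proposition~\ref{prop:unif}. Each half of the bridge has bounded density with respect to the free walk. So the other steps satisfy $\EE\sum_l\sz{\xi_l}^2\one_{\xi_l<\delta\ell_p}\le C\delta^c\ell_p^2$ for large $p$. On $\{s+\inf X>0\}$, their contribution vanishes as $\delta\to0$. On $\{s+\inf X<0\}$, the product is eventually zero.
\end{proof}

\subsection{The recursion and its continuum limit}

For a function $\varphi$ on labeled types with values in $[0,1]$, let
\[
\cR\varphi(\theta,i)=\EE_\theta\Big[1-\prod_{\text{children}}(1-\varphi)\Big].
\]

\begin{lemma}[Comparison]\label{lem:comp}
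Let $u'$ be the probability that the tree has a node outside a given set $\Omega'$. If $\varphi\le\cR\varphi$ on $\Omega'$, then $\varphi\le u'$. If $\varphi\ge\cR\varphi$ on $\Omega'$ and $\varphi=1$ outside $\Omega'$, then $\varphi\ge u'$.
\end{lemma}

\begin{proof}
Freeze every node that falls outside $\Omega'$. The product of $1-\varphi$ over the current generation and the frozen nodes is a bounded supermartingale in the first case, and a bounded submartingale in the second. Since the tree is finite, it is eventually the product over the frozen nodes alone.
\end{proof}

The continuum version of $\cR$ involves the following functional of a path $X$. For $\mu>0$, set
\[
\Psi_\mu=1-\one_{\{\inf X>-1\}}\prod_\tau\Big(1-\mu\big(1-f_\cA(1+X_{\tau-},1+X_\tau)\big)\Big)_+ .
\]
The next proposition says that the pair \eqref{eq:f} solves the continuum recursion. It is proved in Appendix~\ref{app}.

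\begin{proposition}\label{prop:exact}
For almost every $\kappa\in(0,1)$, we have $\NN_\kappa[1-\Psi_1]=f_\cB(1-\kappa,1)\,\NN_\kappa[1]$.
\end{proposition}

Our test functions depend on parameters $\lambda>0$, $K\ge0$ and $\delta\in(0,1]$:
\begin{equation}\label{eq:test}
\varphi=\min(1,\mu v)\ \text{ on }\Omega,\qquad\varphi=1\ \text{ outside }\Omega,\qquad\mu=\lambda+Kn^{-\delta}.
\end{equation}
By Lemma~\ref{lem:harm}, at any point of $\Omega$ we have
\begin{equation}\label{eq:compens}
\cR\varphi-\mu v=\EE_\theta\Big[1-\prod_{\text{children}}(1-\varphi)-\mu wH\Big].
\end{equation}
When $L\le n/4$, all children lie in $\Omega$, and their labels differ from $n$ by $O(L)$. By \eqref{eq:diag} and smoothness, the sum $\Sigma$ of their values of $\mu v$ then satisfies
\begin{equation}\label{eq:taylor}
\Sigma=\mu wH\,\big(1+O(L/n)\big),
\end{equation}
uniformly in all parameters. The index of $\pi_\theta$ lies in $(-3,-2)$. Summing Lemma~\ref{lem:face}(a) over dyadic scales thus gives, for $\varepsilon\le1$,
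\begin{equation}\label{eq:tails}
\EE_\theta\Big[\frac{HL}{n^3}+\frac{H^2}{n^4};\,L\le\varepsilon n\Big]
+\EE_\theta\Big[1+\frac H{n^2};\,L\ge\frac n\varepsilon\Big]\le C\varepsilon^c\,\pi_\theta(n).
\end{equation}

\begin{lemma}\label{lem:consist}
Consider a sequence of test functions \eqref{eq:test}, with either $K=0$ or $\delta\to0$. Consider also a sequence of points of $\Omega$ with the same letter, such that $n\to\infty$, $k/n\to\kappa\in[0,1]$ and $\mu\to\mu_\infty\in(0,\infty)$. Then $(\cR\varphi-\mu v)/\pi_\theta(n)$ converges. The limit is positive if $\mu_\infty<1$ and negative if $\mu_\infty>1$.
\end{lemma}

\begin{proof}
On $\{L\le n/4\}$, the quantity $1-\prod(1-\varphi)$ differs from $\Sigma$ by at most $\Sigma^2$. By \eqref{eq:taylor} and \eqref{eq:tails}, faces with $L/n\notin[\varepsilon,1/\varepsilon]$ contribute at most $C\varepsilon^c\pi_\theta(n)$ to \eqref{eq:compens}.

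On the remaining faces, we use Lemma~\ref{lem:face}(b), with uniform integrability supplied by part (a). First, $H/n^2$ converges to $\mathsf H$, the sum of the squared jumps divided by $\alpha-1$. Next, $\inf X\ne-1$ almost everywhere, because $0$ is regular for both half-lines. This includes the case $\kappa=1$, since a stable bridge goes below its endpoint.

If $\inf X<-1$, some child eventually lies outside $\Omega$. If $\inf X>-1$, all labels are of order $n$. The factors of the macroscopic steps then converge by \eqref{eq:hasym}, and the other steps are negligible, as they are for $Q_2$. In both cases, $1-\prod(1-\varphi)$ converges to $\Psi_{\mu_\infty}$. The limit therefore exists and equals
\[
I_\kappa(\mu_\infty)=\NN_\kappa\big[\Psi_{\mu_\infty}-\mu_\infty\,w_\cB(1-\kappa,1)\,\mathsf H\big].
\]
Since convergence holds along arbitrary sequences, $I_\kappa(1)$ is continuous in $\kappa\in[0,1]$.

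For $\kappa>0$, passing to the limit in Lemma~\ref{lem:harm} gives $\NN_\kappa[\mathsf H]=\NN_\kappa[1]\,\kappa^2/(\beta-1)$. By Proposition~\ref{prop:exact}, $I_\kappa(1)=0$ for almost every $\kappa$, hence for all $\kappa\in[0,1]$. It follows that $I_\kappa(\mu)=\NN_\kappa[\Psi_\mu-\mu\Psi_1]$.

On $\{\inf X>-1\}$, the function $\mu\mapsto\Psi_\mu$ is concave and vanishes at $0$. The integrand is therefore zero or has the sign of $1-\mu$. On $\{\inf X<-1\}$, which has positive measure, it equals $1-\mu$.
\end{proof}

\subsection{Subsolutions and supersolutions}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
\emph{Lower bound.} Take $\lambda<1$ and $K=0$. By Lemma~\ref{lem:consist} and compactness, there is $n_0$ such that $\cR\varphi\ge\varphi$ on $\Omega'=\{\min(i,j)>n_0\}$. For the trivial type both sides vanish. Lemma~\ref{lem:comp} gives
\[
u(\theta,i)\ge\min\big(1,\lambda v(\theta,i+n_0)\big).
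\]
Uniformly as $n\to\infty$, we have $v(\theta,i+n_0)\sim v(\theta,i)$ and $v\le1+o(1)$. Hence $\liminf u/v\ge\lambda$.

\emph{Upper bound.} We first show that there is $\mu_0$, independent of $\lambda,K,\delta$, such that $\cR\varphi\le\varphi$ at every point of $\Omega$ where $\mu\ge\mu_0$. We may assume $\mu v<1$, so that $\sz k\le Cn/\sqrt\mu$. We have $\min(1,\Sigma)\le\Sigma-\one_{\{\Sigma\ge2\}}$ and $\PP_\theta(L>n/4)\le C\pi_\theta(n)$. With \eqref{eq:taylor} and \eqref{eq:tails}, this gives
\[
\cR\varphi\le\mu v+C(1+\mu)\pi_\theta(n)-\PP_\theta(\Sigma\ge2,\ L\le n/4).
\]
Put $y=C'n/\sqrt\mu$ for a large constant $C'$. Then $y\ge\sz k$, and on $\{L\le n/4\}$ a single child of increment at least $y$ forces $\Sigma\ge2$. By Lemma~\ref{lem:face}(c), the last probability is at least $c\pi_\theta(y)-C\pi_\theta(n)$. Since $1+\beta>2$, we have $\pi_\theta(y)\ge c\mu^{1+c}\pi_\theta(n)$ for large $\mu$. The claim follows.

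Now fix $\lambda>1$ and take $K=1/\delta$. We claim that $\cR\varphi\le\varphi$ on all of $\Omega$ when $\delta$ is small. Otherwise, choose a sequence $\delta\to0$ and points where $\cR\varphi>\varphi=\mu v$. At these points $\lambda\le\mu<\mu_0$, so $n\ge(\delta\mu_0)^{-1/\delta}\to\infty$. A subsequence then contradicts Lemma~\ref{lem:consist}.

By Lemma~\ref{lem:comp}, $u\le(\lambda+Kn^{-\delta})v$ for some $\delta>0$. Hence $\limsup u/v\le\lambda$. We conclude by letting $\lambda\to1$ in both bounds.
\end{proof}

\section{Volumes}\label{sec:vol}

The \emph{volume} $V$ of a slice is the number of empty slices in its tree, which is the exponent of $t$ in its weight. In (S2) and (S3), the number of vertices is one plus the total volume of the slices.

Fix $y\ge2$. Call a node \emph{large} if its face has $L\ge y$, and \emph{visible} if none of its strict ancestors is large. A visible node other than the root has $\sz k\le3y$. A root with $\sz k>3y$ is itself large. For $\sz k\le3y$, Lemma~\ref{lem:face}(c) gives
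\begin{equation}\label{eq:loss}
\EE_\theta[H;\,L\ge y]\ge c\,y^2\pi_\theta(y).
\end{equation}
By Lemma~\ref{lem:harm}, the expected sum of $H$ over visible large nodes is at most $h(\theta)$. Hence
\begin{equation}\label{eq:visible}
\EE_\theta\sum_{\theta'}\pi_{\theta'}(y)\le Ch(\theta)\,y^{-2}\qquad(\sz k\le3y),
\end{equation}
where the sum runs over the types of the visible nontrivial nodes. Consequently, for any root type, a large node exists with probability at most $Ch(\theta)y^{-2}$. Since $\pi_{\theta'}(y)\ge cy^{-3}$, the expected number of visible nontrivial nodes is at most $Ch(\theta)y$.

\subsection{Upper bound}

Let $V_y$ be the number of visible empty slices.

\begin{lemma}\label{lem:upper}
For each $\varepsilon>0$, we have $\EE_\theta[V_y^2]\le Ch(\theta)\,y^{2D-2+2\varepsilon}$.
\end{lemma}

\begin{proof}
We may assume that $\sz k\le3y$ and that $\varepsilon$ is small. Let $\max(\alpha,\beta)<s<1+\min(\alpha,\beta)$. This interval contains both $2$ and $D$. By Lemma~\ref{lem:face}, $\EE_{\cB_k}[Q_s]/k^s$ has a limit $M_\cB(s)$. By the Palm formula for the jumps of $X$ and by scaling, up to factors independent of $s$,
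\begin{align*}
M_\cB(s)&\propto\int_0^\infty\!\!\int_0^\infty\tau^{-\rho}r^{s-1-\alpha}p_\tau(-1-r)\,d\tau\,dr\\
&\propto\int_0^\infty r^{s-1-\alpha}(1+r)^{\alpha-\beta-1}dr\ \propto\ \Gamma(s-\alpha)\Gamma(1+\beta-s).
\end{align*}
Lemma~\ref{lem:harm} gives $M_\cA(2)M_\cB(2)=1$. By the reflection formula,
\[
M_\cA(s)M_\cB(s)=\frac{\sin\pi\alpha\,\sin\pi\beta}{\sin\pi(s-\alpha)\,\sin\pi(s-\beta)}.
\]
This function is strictly convex, and symmetric about the midpoint of $2$ and $D$. It is smaller than $1$ strictly between these two points, and larger than $1$ outside the closed interval that they bound.

Take $s=D+\varepsilon$, and let $\cM g(\theta)$ be the expected sum of a function $g$ over the children. Define $g(\cA_k)=\sqrt{M_\cA(s)}\,\sz k^s$ and $g(\cB_k)=\sqrt{M_\cB(s)}\,\sz k^s$, except that $g(\cB_{-1})=0$. Then $\cM g/g\to\sqrt{M_\cA(s)M_\cB(s)}$ as $k\to\infty$.

\emph{Case $D<2$.} We have $\cM g\le g$ outside a finite set of types, in which we include $\cA_{-1}$. Choose $c_1>0$ with $c_1h\le g$ on this set. Then $\chi=\min(g,c_1h)$ satisfies $\chi-\cM\chi\ge c\one_{\cA_{-1}}$. Indeed, $\cA_{-1}$ may have children of arbitrarily large increment, where $\chi<c_1h$. Summing over generations gives $\EE_\theta[V_y]\le C\sz k^{D+\varepsilon}$.

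\emph{Case $D\ge2$.} Now $\cM g\ge g$ outside a finite set. In the same way, for large $C_1$, the function $g_+=(g-C_1h)_+$ satisfies $\cM g_+-g_+\ge c\one_{\cA_{-1}}$. By Lemma~\ref{lem:face}(a), the event $\{L\ge y\}$ contributes at most $Cy^s\pi_\theta(y)$ to $\cM g_+(\theta)$. For large $C_2$, the function $\chi=C_2y^{s-2}h-g_+$ is nonnegative on $\{\sz k\le3y\}$. By \eqref{eq:loss}, it satisfies there
\[
\chi(\theta)-\EE_\theta\Big[\sum_{\text{children}}\chi;\ L<y\Big]\ge c\one_{\theta=\cA_{-1}}.
\]
Summing over generations gives $\EE_\theta[V_y]\le Cy^{D-2+\varepsilon}\sz k^2$.

In both cases, $\EE_\theta[V_y]\le Cy^{D+\varepsilon}(\sz k/y)^{s'}$, where $s'=\min(s,2)>\max(\alpha,\beta)$. Split the pairs of distinct visible empty slices according to their last common ancestor. A visible ancestor of type $\theta'$ contributes at most
\[
Cy^{2D+2\varepsilon-2s'}\,\EE_{\theta'}[Q_{s'}^2;\,L<y]\le Cy^{2D+2\varepsilon}\pi_{\theta'}(y),
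\]
by Lemma~\ref{lem:face}(a), since $2s'>1+\max(\alpha,\beta)$. We conclude with \eqref{eq:visible}.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:descent}
Run the $\xi$-walk until it first hits $-y$, and attach to each step an independent Boltzmann slice of type $\cA$ with that increment. For each $\varepsilon>0$ and all large integers $y$, the total volume exceeds $y^{D-\varepsilon}$ with probability at least $c$. The same holds for $\eta$ and $\cB$.
\end{lemma}

\begin{proof}
Consider the pointed Boltzmann hypermap with a white boundary of length $p$. By (S3), (S4) and $\EE\eta=0$, the inverse of its number of vertices has mean
\[
\frac{F^\circ_p}{t\,[z^0]x(z)^p}=\frac{C}{(p+1)P_p(0)}\sum_kkb_k\big(P_{p+1}(0)-P_{p+1}(k)\big).
\]
By \eqref{eq:llt}, this is at most $C\ell_p\PP(\eta\ge\ell_p)/p=\ell_p^{-D+o(1)}$. With probability tending to $1$, one half of the bridge therefore carries volume at least $\ell_p^{D-\varepsilon/2}$.

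Each half has bounded density with respect to the free walk. So $p$ free steps carry this volume with probability at least some $c_1>0$. Take $p=\lfloor\delta m_y\rfloor$, with $\delta$ so small that the walk hits $-y$ before time $p$ with probability at most $c_1/2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $E_n$ be the event that some label differs by at least $n$ from the label of the tail of the base. For each $\varepsilon>0$,
\[
\PP_\theta\big(E_n,\ V\le n^{D-\varepsilon}\big)\le Ch(\theta)e^{-n^c}.
\]
\end{lemma}

\begin{proof}
Put $y=\lfloor n^{1-\delta}\rfloor$ and $y_0=\lfloor n^{1-2\delta}\rfloor$, with $\delta$ so small that $y_0^{D-\delta}\ge n^{D-\varepsilon}$ for large $n$.

Suppose first that there is no large node. By \eqref{eq:tails} and \eqref{eq:loss},
\[
\EE_{\theta'}[HL/y;\,L<y]\le C\,\EE_{\theta'}[H;\,L\ge y]
\]
for every type $\theta'$. The tail labels of a node and of its children differ by at most $2L$. Hence, for a small constant $c_1$, the sums of $h(\theta')e^{\pm c_1i/y}$ over the visible nodes $(\theta',i)$ of a generation are supermartingales. Start the root at $i=0$. On $E_n$, some nontrivial node has $|i|\ge n-Cy$. By the maximal inequality, this has probability at most $Ch(\theta)e^{-c_1n/y}$.

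Otherwise, some visible large node carries a slice of volume at most $n^{D-\varepsilon}$. Consider a large node of increment $k$, and put $y'=\max(y-3,k)$. The walk around its face ends at $-k\le1$. So either it descends by $y'$ from time $0$, or it descends by $y'$ after first exceeding $y'$.

For the free walk, each of these two descents starts at a stopping time, and contains $\lfloor y'/y_0\rfloor$ independent descents of height $y_0$. By Lemma~\ref{lem:descent},
\[
\PP_{\cB_k}\big(L\ge y,\ V\le n^{D-\varepsilon}\big)\le\frac{2\sum_m\omega_m}{b_k}\,(1-c)^{\lfloor y'/y_0\rfloor}\le Ce^{-n^{\delta/2}},
\]
uniformly in $k$, since $b_k\ge c\sz k^{-3}$. The same bound holds for $\cA_k$. Multiply by the expected number of visible nontrivial nodes, which is at most $Ch(\theta)y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
By (S2) and \eqref{eq:sumh}, all bounds proportional to $h(\theta)$ transfer to the pointed rooted hypermap. If there is no large node, all empty slices are visible. Lemma~\ref{lem:upper} therefore gives
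\[
\PP(V>N)\le Cy^{-2}+Cy^{2D-2+2\varepsilon}N^{-2}.
\]
Taking $y=N^{1/D}$ proves the upper bound on the tail. Lemma~\ref{lem:lower} gives, for each $\varepsilon>0$,
\begin{equation}\label{eq:rad}
\PP\big(\mathrm{rad}\ge n,\ V\le n^{D-\varepsilon}\big)\le Ce^{-n^c}.
\end{equation}
Now $\mathrm{rad}\ge\Delta$, and $\PP(\Delta\ge n)$ is of order $n^{-2}$. This proves the lower bound on the tail.

Both \eqref{eq:rad} and $\PP(V>n^{D+\varepsilon})$ are $o(n^{-2})$. This gives the statement conditional on $\Delta\ge n$.

Conditionally on $V>N$, the tail estimate shows that $V=N^{1+o(1)}$ in probability. Then \eqref{eq:rad} gives $\mathrm{rad}\le N^{1/D+o(1)}$. Conversely, take $y=N^{1/D-\delta}$. If $\mathrm{rad}<y-2$, there is no large node. By Lemma~\ref{lem:upper},
\[
\PP(V>N,\ \mathrm{rad}<y-2)\le N^{-2/D-\delta(2D-2)+o(1)}.
\]
Since $D>1$, this is negligible compared with $\PP(V>N)$.
\end{proof}

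\section{Conclusion}\label{sec:conc}

Hypermaps with nonnegative weights realize the $(p,q)$ string susceptibility for all real $p,q\in(1,2)$, and slices give exact access to their directed distances. Several questions remain open. We have not constructed a scaling limit of the whole hypermap. By Theorem~\ref{thm:dist}(iii), such a limit would have to carry an asymmetric distance. Our volume estimates hold only up to subpolynomial factors. In the Ising example, the results concern a directed subgraph, not the graph distance of the whole map.

One may also ask for the conformal counterparts of these geometries. For $\alpha\ne\beta$, Theorem~\ref{thm:perco} points to CLE percolations \cite{MSW}. For $\alpha=\beta$, a formal use of the KPZ relation gives the Euclidean dimension $2-1/(2\alpha^2)$. This is the dimension of a two-valued set of the Gaussian free field whose two values differ by $\alpha$ times the height gap \cite{SSV}. We conjecture that these sets, on critical Liouville quantum gravity, describe the diagonal classes.

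\appendix
\section{An exact computation for a killed stable process}\label{app}

We prove Proposition~\ref{prop:exact}. The series $I$ below is the one used by Patie \cite{Pat}, and the recursion for the moments of $J$ goes back to Bertoin and Yor \cite{BY}. Here $x,y$ denote positive reals.

Reversing time turns a bridge of $X$ from $y$ to $x$ into a bridge of $Y=-X$ from $x$ to $y$. A linear change of time does not affect the statement. So we assume that $Y$ makes jumps of size $-r$ at rate $r^{-1-\alpha}dr/\Gamma(-\alpha)$. Let
\[
M_\tau=\one_{\{\inf_{[0,\tau]}Y>0\}}\prod_{\tau'\le\tau}f_\cA(Y_{\tau'},Y_{\tau'-}).
\]
Let $p_\tau(x,y)$ be the transition density of $Y$, and put $\tilde p_\tau(x,y)=p_\tau(x,y)\,\EE^\tau_{x\to y}[M_\tau]$. By scaling, it suffices to show that for almost all $0<x<y$,
\begin{equation}\label{eq:goal}
\int_0^\infty\tau^{-1-\rho}\tilde p_\tau(x,y)\,d\tau=f_\cB(x,y)\int_0^\infty\tau^{-1-\rho}p_\tau(x,y)\,d\tau .
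\end{equation}

\paragraph{The generator on powers.} By It\^o's formula, the process weighted by $M$ has generator
\[
\mathcal Lg(x)=\int_0^\infty\big[\one_{r<x}f_\cA(x-r,x)g(x-r)-g(x)+rg'(x)\big]\frac{r^{-1-\alpha}\,dr}{\Gamma(-\alpha)}.
\]
Thus $\mathcal Lx^s=\psi(s)x^{s-\alpha}$ for $s>0$. Since $f_\cA(1-r,1)=1+O(r^2)$, the number $\Gamma(-\alpha)\psi(s)$ is the Hadamard finite part of
\[
\beta^{1+\alpha}\int_0^1z^{s+(1+\alpha)(\beta-1)/2}(1-z^\beta)^{-1-\alpha}dz .
\]
As $\alpha$ is not an integer, the finite part is unaffected by the smooth change of variable $z\mapsto z^\beta$. We obtain a beta integral, and
\begin{equation}\label{eq:psi}
\psi(s)=\beta^\alpha\,\frac{\Gamma(\sigma+\alpha)}{\Gamma(\sigma)},\qquad
\sigma=\frac{s-s_*}\beta,\qquad s_*=\frac{(\alpha-1)(\beta+1)}2 .
\end{equation}
So $\psi$ vanishes at $s_*$, is positive above it, and is negative slightly below it.

\paragraph{The resolvent.} Define
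\[
I(x)=\sum_{n\ge0}c_nx^{s_*+\alpha n},\qquad c_0=1,\quad c_n=\frac{c_{n-1}}{\psi(s_*+\alpha n)}.
\]
The series converges for all $x$, and $\mathcal LI=I$. Let $T_y$ be the hitting time of $y$. The process $Y$ has no positive jumps, and $I(0+)=0$. Optional stopping therefore gives $\EE_x[e^{-T_y}M_{T_y}]=I(x)/I(y)$ for $x<y$. By the strong Markov property, the density $G(x,y)=\int_0^\infty e^{-\tau}\tilde p_\tau(x,y)d\tau$ factorizes as
\[
G(x,y)=I(x)J(y)\qquad\text{for almost every }y>x,
\]
for some function $J\ge0$.

\paragraph{The moments of $J$.} Choose $s_1\in(0,s_*)$ with $\psi(s_1)<0$. Dynkin's formula and Fatou's lemma give $\EE_x\int_0^\infty M_\tau Y_\tau^{s_1-\alpha}d\tau\le Cx^{s_1}$. Hence, for $s\ge s_*$,
\begin{equation}\label{eq:nearzero}
\int_0^{2x}G(x,y)y^s\,dy\le Cx^{s+\alpha}.
\end{equation}
The supremum of $Y$ up to an exponential time has exponential tails. Together with \eqref{eq:nearzero}, this shows that $J_s=\int_0^\infty J(y)y^sdy$ is finite for $s\ge s_*$.

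For $s\ge s_*+\alpha$, apply Dynkin's formula on $(\varepsilon,1/\varepsilon)$ and let $\varepsilon\to0$. The boundary terms vanish, and we get
\[
\int_0^\infty G(x,y)\big(y^s-\psi(s)y^{s-\alpha}\big)dy=x^s .
\]
Divide by $I(x)\sim x^{s_*}$ and let $x\to0$. By \eqref{eq:nearzero}, the range $y<x$ does not contribute. We obtain $J_s=\psi(s)J_{s-\alpha}$.

\paragraph{Summation.} Write $\tau^{-1-\rho}=\Gamma(1+\rho)^{-1}\int_0^\infty\lambda^\rho e^{-\lambda\tau}d\lambda$, and set $\lambda=r^\alpha$. By scaling and $\alpha\rho=\beta$, the left-hand side of \eqref{eq:goal} is a constant times
\[
\int_0^\infty r^\beta I(rx)J(ry)\,dr=x^{s_*}y^{-s_*-\beta-1}\sum_{n\ge0}c_nJ_{s_*+\beta+\alpha n}\,(x/y)^{\alpha n}.
\]
By \eqref{eq:psi}, the ratio of the $n$-th coefficient to the previous one is
\[
\frac{\psi(s_*+\alpha n+\beta)}{\psi(s_*+\alpha n)}=\frac{n+\beta}n .
\]
The series is therefore binomial, and proportional to $(1-(x/y)^\alpha)^{-1-\beta}$. So the left-hand side of \eqref{eq:goal} is proportional to
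\[
(xy)^{s_*}(y^\alpha-x^\alpha)^{-1-\beta}=\alpha^{-1-\beta}(y-x)^{-1-\beta}f_\cB(x,y).
\]
By scaling, the integral on the right-hand side of \eqref{eq:goal} is proportional to $(y-x)^{-1-\beta}$. Thus \eqref{eq:goal} holds up to a constant factor. Let $x\to\infty$ with $y-x\to1$. Then $f_\cB(x,y)\to1$, and the ratio of the two integrals tends to $1$ by dominated convergence. The constant is therefore $1$. \qed

\end{document}
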